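\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\mader}{\operatorname{mader}_{\delta^+}}

\title{Oriented cycles in digraphs of linear outdegree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Steiner and Szab\'o proved that a minimum out-degree polynomial in $\ell$ forces a subdivision of each orientation of the cycle of length $\ell$. They asked whether a linear bound is enough.

We give a short, self-contained proof of their theorem, which shows that out-degree $2\ell-4$ suffices for all $\ell\ge 3$. This answers their question and confirms a conjecture of Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e.
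\end{abstract}

\section{Introduction}

To \emph{subdivide} a digraph $F$ is to replace each arc $(u,v)$ by a directed path of positive length from $u$ to $v$, where the inner vertices of these paths are new and distinct. For undirected graphs, a classical theorem of Mader~\cite{mader67} says that large minimum degree forces a subdivision of any fixed graph. The directed analogue fails: Thomassen~\cite{thomassen} found digraphs of arbitrarily large minimum out-degree in which all directed cycles are odd, and these contain no subdivision of the complete digraph on three vertices.

As in Aboulker et al.~\cite{aboulker}, let $\mader(F)$ be the least integer $k$ for which minimum out-degree at least $k$ guarantees a subdivision of $F$, and call $F$ \emph{$\delta^+$-maderian} if there is such an integer. The central question of the area is due to Mader.

\begin{conjecture}[\cite{mader85}]\label{conj:mader}
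All acyclic digraphs are $\delta^+$-maderian.
\end{conjecture}

Mader~\cite{mader96} verified this for digraphs on at most four vertices. Aboulker et al.~\cite{aboulker} did so for oriented paths, for in-arborescences, and for oriented cycles with two \emph{blocks} (maximal directed subpaths). For two-block cycles of length $\ell$, Liu and Yoo~\cite{liuyoo} later determined the exact value, which is $\ell-1$. For arbitrary oriented cycles, Aboulker et al.\ proposed the following bound.

\begin{conjecture}[{\cite[Conjecture 27]{aboulker}}]\label{conj:linear}
If $C$ is an oriented cycle of length $\ell$, then $\mader(C)\le 2\ell-1$.
\end{conjecture}

That $\mader(C)$ exists at all is the main result of Gishboliner, Steiner and Szab\'o.

\begin{theorem}[\cite{gss}]\label{thm:gss}
There is a polynomial $K$ such that $\mader(C)\le K(\ell)$ for all $\ell\ge2$ and all oriented cycles $C$ of length $\ell$.
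\end{theorem}

Their proof first passes to a subdigraph of large directed girth, using a theorem of Dellamonica, Koubek, Martin and R\"odl~\cite{dkmr}. It then grows a chain of gadgets of three types in a minimal counterexample, and analyses the ways in which the chain can run into itself. We are not aware of any other proof. The same paper asks whether $K$ can be taken linear.

We prove the following stronger statement by an elementary argument.

\begin{theorem}\label{thm:main}
Let $C$ be an oriented cycle of length $\ell\ge3$. Then every digraph $D$ with $\delta^+(D)\ge 2\ell-4$ contains a subdivision of $C$.
\end{theorem}

An oriented cycle of length $2$ can be subdivided into an oriented triangle, so out-degree $2$ suffices when $\ell=2$. Hence Theorem~\ref{thm:main} gives Theorem~\ref{thm:gss} with $K(\ell)=2\ell-2$, and it also proves Conjecture~\ref{conj:linear}. The bound is within a factor of two of the truth, as the complete digraph on $\ell-1$ vertices shows that $\mader(C)\ge\ell-1$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cycles}.

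The plan is to delete a sink from $C$, embed a subdivision of the remaining path, and then lead both ends of that path towards a fixed vertex $r$. The first meeting point of the two routes serves as the missing sink.

Both of our lemmas have precedents. Lemma~\ref{lem:path}, which embeds the path, is the path theorem of Aboulker et al.~\cite[Theorem 19]{aboulker} for strongly connected digraphs, with one additional conclusion. Its proof is essentially theirs. Lemma~\ref{lem:region}, which chooses where to embed the path, takes a minimal vertex set with few out-neighbours. This kind of argument is in the tradition of Mader's work on local connectivity~\cite{mader85,mader95}. Close relatives are the well-connected sets of Liu and Yoo~\cite{liuyoo} and the minimal sets with a single out-neighbour used for two-block cycles by Chen et al.~\cite{chen} and by Zhang and Cheng~\cite{zhangcheng}. The new point is that the two ideas fit together. The embedded path may be arbitrarily long, but $\ell-2$ vertices suffice to cut its last vertex off from the rest of it, and no $\ell-2$ vertices of the chosen set can cut that vertex off from $r$.

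\paragraph{Notation.}
Host digraphs are finite and non-empty, without loops or parallel arcs; two opposite arcs are permitted. The minimum out-degree of $D$ is $\delta^+(D)$. A \emph{dipath} is a directed path, possibly with just one vertex, and its length is its number of arcs. The part of a dipath $L$ from $u$ to $v$ is written $L[u,v]$. We say that $u$ \emph{reaches} $v$ in $D$ if $D$ contains a $u$-$v$-dipath. For $X\subseteq V(D)$, we write $\partial X$ for the set of vertices outside $X$ that have an in-neighbour in $X$. A \emph{terminal component} of $D$ is a strong component which no arc leaves. Every vertex reaches some terminal component.

\paragraph{Preliminaries.}
The only background we need is the following standard fact.

\begin{observation}\label{obs:basic}
Let $H$ be a strongly connected digraph with $\delta^+(H)\ge b\ge1$. Then $H$ contains a directed cycle of length at least $b+1$, and every vertex $x$ of $H$ is the last vertex of a dipath of length $b$.
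\end{observation}

\begin{proof}
All out-neighbours of the last vertex of a longest dipath lie on that dipath, and the earliest of them closes a directed cycle with at least $b+1$ vertices. Take a shortest dipath from this cycle to $x$, extend it backwards around the cycle by $b$ arcs, and keep the last $b$ arcs of the result.
\end{proof}

\section{Subdivisions of oriented cycles}\label{sec:cycles}

We prove two independent lemmas, and then combine them to obtain Theorem~\ref{thm:main}.

\subsection{Choosing a Region}

The first lemma provides a set $X$ which has few out-neighbours, but whose vertices are hard to separate from a given vertex $r$.

\begin{lemma}\label{lem:region}
Let $p\ge1$, let $D$ be a strongly connected digraph with at least two vertices, and let $r\in V(D)$. Then there is a non-empty set $X\subseteq V(D)\setminus\{r\}$ such that:
\begin{enumerate}
\item[(a)] $|\partial X|\le p$;
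\item[(b)] every vertex of $D-X$ reaches $r$ in $D-X$;
\item[(c)] for every $S\subseteq X$ with $|S|\le p$, every vertex of $D-S$ reaches $r$ in $D-S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $V(D)\setminus\{r\}$ satisfies (a) and (b). Let $X$ be a smallest non-empty subset of $V(D)\setminus\{r\}$ with these two properties. Suppose that (c) fails, and let $S$ be an inclusion-minimal set violating it. Then $S\ne\emptyset$, because $D$ is strongly connected. Let $Y\neq\emptyset$ be the set of vertices of $D-S$ which do not reach $r$ in $D-S$. By (b) we have $Y\subseteq X\setminus S$, so $|Y|<|X|$. We obtain a contradiction by showing that $Y$ also satisfies (a) and (b).

No arc goes from $Y$ to a vertex that reaches $r$ in $D-S$. Hence $\partial Y\subseteq S$, which gives (a). For (b), let $v\notin Y$. There is a $v$-$r$-dipath in $D-(S\setminus\{v\})$: this follows from the definition of $Y$ if $v\notin S$, and from the minimality of $S$ if $v\in S$. Every vertex after $v$ on this dipath reaches $r$ in $D-S$, so the dipath avoids $Y$.
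\end{proof}

\subsection{Embedding a Path}

The second lemma embeds an oriented path in such a way that a few vertices separate its last vertex from the rest of it.

\begin{lemma}\label{lem:path}
Let $P$ be an oriented path with vertices $u_0,\dots,u_p$ in this order, where $p\ge0$. Let $H$ be a strongly connected digraph with $\delta^+(H)\ge p$, and let $x\in V(H)$. Then there exist
\begin{itemize}
\item a subdivision $W\subseteq H$ of $P$, in which $u_0$ is represented by $x$ and $u_p$ by some vertex $w$, and
\item a set $S\subseteq V(H)\setminus\{w\}$ with $|S|\le p$,
\end{itemize}
such that $w$ reaches no other vertex of $W$ in $H-S$.
\end{lemma}

\begin{proof}
We use induction on $p$. Let $b\in\{0,\dots,p\}$ be largest such that $u_b,u_{b-1},\dots,u_0$ is a dipath in $P$. By Observation~\ref{obs:basic} (or trivially, if $b=0$), $H$ contains a dipath $Q$ of length $b$ ending at $x$. Let $y$ be its first vertex. If $b=p$, which includes the base case $p=0$, take $W:=Q$, $w:=y$ and $S:=V(Q)\setminus\{y\}$.

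Now let $b<p$, so that $(u_b,u_{b+1})$ is an arc of $P$. As $y$ has more than $b$ out-neighbours, one of them lies outside $Q$, and this out-neighbour reaches a terminal component $H'$ of $H-V(Q)$ within $H-V(Q)$. So there is a dipath $L$ of positive length from $y$ to some $x'\in V(H')$, which meets $Q$ only in $y$ and meets $H'$ only in $x'$. All arcs of $H$ leaving $H'$ end in $V(Q)$, and therefore $\delta^+(H')\ge p-(b+1)$.

Apply the induction hypothesis to the subpath $u_{b+1},\dots,u_p$ of $P$, the digraph $H'$ and the vertex $x'$. Call the resulting objects $W'$, $w$ and $S'$, and put
\[
W:=Q\cup L\cup W',\qquad S:=V(Q)\cup S'.
\]
Then $W$ is a subdivision of $P$ with ends $x$ and $w$, in which $L$ replaces the arc $(u_b,u_{b+1})$. Moreover, $w\notin S$ and $|S|\le(b+1)+(p-b-1)=p$. A dipath in $H-S$ starting at $w$ cannot leave $H'$, so it lies in $H'-S'$. Since $V(W)\cap V(H')=V(W')$, it meets $W$ only in $w$.
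\end{proof}

\subsection{Closing the Cycle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $p:=\ell-2\ge1$, so that $\delta^+(D)\ge2p$. By passing to a terminal component, we may assume that $D$ is strongly connected. If $C$ is a directed cycle, then we are done by Observation~\ref{obs:basic}, as $2p\ge\ell-1$. Otherwise $C$ has a sink $z$, and $C$ consists of an oriented path $P$ with vertices $u_0,\dots,u_p$ together with the arcs $(u_0,z)$ and $(u_p,z)$.

Fix any $r\in V(D)$, take $X$ from Lemma~\ref{lem:region}, and let $H$ be a terminal component of $D[X]$ (see Figure~\ref{fig:closing}). Every arc of $D$ which leaves $H$ also leaves $X$. Thus (a) gives $\delta^+(H)\ge 2p-p=p$. Since $D$ is strongly connected and $r\notin V(H)$, some arc does leave $H$; let $x$ be its tail. By (b), this arc extends to an $x$-$r$-dipath $L_1$ with $V(L_1)\cap X=\{x\}$.

Apply Lemma~\ref{lem:path} to $P$, $H$ and $x$, obtaining $W$, $w$ and $S$. Note that $w\ne x$, as $p\ge1$. By (c), there is a $w$-$r$-dipath in $D-S$. Follow it up to its first vertex outside $H$. This vertex lies outside $X$, so by (b) we can continue from there to $r$ within $D-X$. Call the resulting dipath $L_2$. Its part inside $X$ is a dipath of $H-S$ starting at $w$, and so $V(L_2)\cap V(W)=\{w\}$.

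Both $L_1$ and $L_2$ end at $r$, so we may let $z'$ be the first vertex of $L_2$ that lies on $L_1$. As $x\notin V(L_2)$, we have $z'\notin X$. The dipaths $L_1[x,z']$ and $L_2[w,z']$ therefore have positive length. They share only $z'$, and they meet $W$ only in $x$ and $w$, respectively. Hence $W\cup L_1[x,z']\cup L_2[w,z']$ is a subdivision of $C$, with $z'$ representing $z$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,dot/.style={circle,fill,inner sep=1.3pt}]
\draw[rounded corners] (-1,0) rectangle (7,2.5);
\node at (-0.68,2.15) {$X$};
\draw[rounded corners,dashed] (-0.3,0.2) rectangle (6.75,2.3);
\node at (0.05,1.95) {$H$};
\node[dot,label=left:{$x$}] (x) at (0.6,0.6) {};
\node[dot] (s1) at (1.6,1.8) {};
\node[dot] (t1) at (2.7,0.6) {};
\node[dot] (s2) at (3.7,1.8) {};
\node[dot] (t2) at (4.7,0.6) {};
\node[dot,label=right:{$w$}] (w) at (5.7,1.8) {};
\node[dot,label=above:{$z'$}] (z) at (3.2,-1) {};
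\node[dot,label=right:{$r$}] (r) at (3.2,-1.8) {};
\draw[->,thick] (s1) -- (x);
\draw[->,thick] (s1) -- (t1);
\draw[->,thick] (s2) -- (t1);
\draw[->,thick] (s2) -- (t2);
\draw[->,thick] (w) -- (t2);
\draw[->,thick] (x) .. controls (0.6,-0.7) and (2,-1) .. (z);
\draw[->,thick] (w) .. controls (6.6,0) and (5.5,-1) .. (z);
\draw[->,dotted] (z) -- (r);
\node at (2.7,1.7) {$W$};
\node at (0.8,-0.8) {$L_1$};
\node at (5.8,-0.8) {$L_2$};
\end{tikzpicture}
\caption{The subdivision of $C$. Each arrow stands for a dipath.}
\label{fig:closing}
\end{figure}

\section{Open Problems}

For every oriented cycle $C$ of length $\ell\ge3$ we now have
\[
\ell-1\le\mader(C)\le2\ell-4.
\]
The factor two arises because our proof spends out-degree $\ell-2$ on the arcs leaving $X$, and another $\ell-2$ on embedding the path. The lower bound is attained by directed cycles, by cycles with two blocks~\cite{liuyoo}, and by the remaining orientation of the $4$-cycle, which is contained in the transitive tournament on four vertices~\cite{mader96}. This suggests the following special case of a question of Liu and Yoo~\cite[Question 1.15]{liuyoo}.

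\begin{problem}
Is $\mader(C)=|V(C)|-1$ for every oriented cycle $C$ of length at least three?
\end{problem}

Gishboliner, Steiner and Szab\'o~\cite{gss} also conjectured that disjoint unions of oriented cycles are $\delta^+$-maderian. Our argument does not settle this, since it gives no control over the out-degrees that remain after the subdivision is deleted.

\end{document}
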